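\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\app}{\mathrm{app}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of the zero capillarity limit\\ for the Euler-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audiard and Vassenet proved that smooth solutions of the Euler-Korteweg system on $\R^d$, $d\geq1$, with capillarity $\ve^2K(\rho)$, have a BKW expansion to any order whose first term solves the Euler equations. We give a short proof of their theorem, for general $K$ and with vorticity. It rests on a single energy estimate, in which the error $v$ on the velocity is measured through $\dv(\rho v)$ and $\curl v$. The vorticity then decouples, and what remains is symmetrized by an integrating factor. The proof needs neither a complex formulation nor Leray projectors, and it applies to real Sobolev indices.
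\end{abstract}

\section{Introduction}
An inviscid capillary fluid with density $\rho$ and velocity $u$ is described by the Euler-Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_tu+u\cdot\n u+\n\mu[\rho]=0,
\end{array}
\right.\qquad (x,t)\in\R^d\times[0,T],
\end{equation}
where
$$
\mu[\rho]=g(\rho)-\ve^2\Big(K(\rho)\Delta\rho+\frac12K'(\rho)|\n\rho|^2\Big).
$$
The functions $g$ and $K$ are smooth on $(0,\infty)$, $K$ is positive, and $\rho$ tends to a constant $\rho_\infty>0$ at infinity. Setting $\ve=0$ gives the Euler equations
\begin{equation}\label{Euler}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_tu+u\cdot\n u+\n g(\rho)=0.
\end{array}
\right.
\end{equation}
The main theorem of Audiard and Vassenet \cite{AV} justifies the limit $\ve\to0$, together with an expansion of the solution in powers of $\ve$. The purpose of this note is to simplify its proof.

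\paragraph{The case of quantum fluids}
For $K=1/(4\rho)$ and $\curl u=0$, system \eqref{EK} is the fluid form of a semi-classical nonlinear Schr\"odinger equation. The limit is then due to G\'erard \cite{Gerard} for analytic data, and to Grenier \cite{Grenier} in Sobolev spaces. One can also stay with the fluid variables and take the divergence of the momentum equation, as Lighthill did in acoustics \cite{Lighthill}. For quantum fluids this yields a fourth order wave equation on $\sqrt\rho$, whose leading coefficient is constant. It is a classical tool for semiconductor models, both for existence (Hao, Jia and Li \cite{HJL}, Li and Marcati \cite{LM}) and for the semi-classical limit (Zhang, Li and Zhang \cite{ZLZ}).

\paragraph{The case of a general capillarity}
For fixed $\ve$, local well-posedness was proved by Benzoni-Gavage, Danchin and Descombes \cite{BDD}. Following an idea of Coquel, they write a degenerate Schr\"odinger equation for $z=u+i\ve\sqrt{K/\rho}\,\n\rho$, and avoid a loss of derivatives by means of weights depending on $\rho$, called gauges. This method was developed further in \cite{BC,Audiard,KTY}; in particular Benzoni-Gavage and Chiron \cite{BC} obtained estimates that are uniform in a small parameter. For the zero capillarity limit at the level of the physical energy, see Giesselmann and Tzavaras \cite{GT} and Antonelli and Cacchi\`o \cite{AC}.

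The recent work of Liu and Yang \cite{LY} is the closest to ours in spirit. They reprove local well-posedness for $K=1$, $g(\rho)=\rho$, $\ve=1$ and $d\leq2$, using real unknowns and the momentum. For $d=2$ they separate a symmetric acoustic part from the transported vorticity, and obtain solutions in $H^4\times H^3$ from data in $H^7\times H^6$. We need an estimate with no such loss, uniform in $\ve$, for all $K$ and $d$.

\paragraph{Main results}
Fix an integer $N\geq0$ and a real number $n>d/2+4+[3N/2]$, where $[\cdot]$ is the integer part. Set
$$
n_k=n-[3k/2],\qquad s=n_N-3>d/2+1.
$$
We are given $(r_0^k,u_0^k)\in H^{n_k}(\R^d)$ for $0\leq k\leq N$, such that $\rho_\infty+r_0^0$ and $g'(\rho_\infty+r_0^0)$ have positive lower bounds. The initial condition is
\begin{equation}\label{data}
(\rho-\rho_\infty,u)|_{t=0}=\sum_{k=0}^N\ve^k(r_0^k,u_0^k).
\end{equation}
Let $(\rho^0,u^0)=(\rho_\infty+r^0,u^0)$ solve \eqref{Euler} with data $(\rho_\infty+r_0^0,u_0^0)$. Let $T>0$ be any time such that $(r^0,u^0)\in C([0,T],H^n)$ and $\rho^0$, $g'(\rho^0)$ have positive lower bounds on $\R^d\times[0,T]$. Such times exist, see Theorem \ref{hyp}.

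\begin{prop}[The approximate solution]\label{propapp}
The BKW method determines profiles $(r^k,u^k)\in C([0,T],H^{n_k})\cap C^1([0,T],H^{n_k-1})$ with initial values $(r_0^k,u_0^k)$, $0\leq k\leq N$. For small $\ve$, the sum
$$
(\rho^\app,u^\app)=(\rho_\infty,0)+\sum_{k=0}^N\ve^k(r^k,u^k)
$$
solves
\begin{equation}\label{approx}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=e_1,\\
\partial_tu+u\cdot\n u+\n\mu[\rho]=e_2,
\end{array}
\right.
\end{equation}
with $\sup_{[0,T]}\big(\|e_1\|_{H^{s+2}}+\|e_2\|_{H^s}\big)=O(\ve^{\max(N+1,2)})$.
\end{prop}

\begin{theo}[Convergence]\label{main}
There are $\ve_0,C>0$ such that for $0<\ve<\ve_0$, the solution $(\rho_\ve,u_\ve)$ of \eqref{EK}, \eqref{data} exists on $[0,T]$, and
$$
\sup_{[0,T]}\Big(\|(\rho_\ve-\rho^\app,u_\ve-u^\app)\|_{H^s}+\ve\|\rho_\ve-\rho^\app\|_{H^{s+1}}\Big)\leq C\ve^{N+1}.
$$
\end{theo}

\paragraph{Remark}
This is the convergence theorem of \cite{AV}. It is proved there when $s$ is an even integer, with the comment that pseudo-differential calculus would give the other values.

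\paragraph{Comparison with the original proof}
The proof in \cite{AV} estimates first the solution and then the error, both in the variable $z$. The potential and solenoidal parts of $z$ carry different gauges. The energy of each part loses a derivative, and the gauges are tuned so that the two losses cancel. We make two changes.
\begin{enumerate}
\item Let $(r,v)$ be the error. The coupling between the two parts comes from the term $v\cdot\n\rho$ in the mass equation, which has to be differentiated $s+1$ times. We absorb this term in the unknown $q=\dv(\rho v)$. Up to harmless terms, $\curl v$ is then transported, and $(r,q)$ solves a scalar fourth order wave equation written as a system. There are no losses left to match.
\item We estimate only the error. Since it is $O(\ve^2)$ even for $N=0$, the bootstrap may assume that $\rho-\rho_\infty$ is bounded in $H^{s+1}$, with no factor $\ve$. All coefficients are then uniformly bounded, and the algebra property of $H^{s-1}$ handles the nonlinear terms.
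\end{enumerate}
Besides Sobolev calculus, we quote the same two existence results as \cite{AV}: the theory of symmetrizable hyperbolic systems, and the local theory of \cite{BDD}. The latter is used only for fixed $\ve$, to define and continue the solution. No estimate is taken from it.

\paragraph{Plan of the paper}
Section \ref{secnot} fixes the notations and proves a commutator lemma. The energy estimate is in Section \ref{secdiff}. Proposition \ref{propapp} and Theorem \ref{main} are proved in Section \ref{secBKW}.

\section{Notations, functional settings}\label{secnot}
We write $A\lesssim B$ for $A\leq CB$, with $C$ independent of $\ve$.

\paragraph{Differential calculus}
For a vector field $w$, set $D_w=\partial_t+w\cdot\n$ and $\curl w=(\partial_iw_j-\partial_jw_i)_{i<j}$; the curl is zero if $d=1$. For a scalar weight $\gamma$, an integration by parts over $\R^d$ gives
\begin{equation}\label{transport}
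\frac d{dt}\int\gamma|Z|^2=2\int\gamma Z\cdot D_wZ+\int\big(\partial_t\gamma+\dv(\gamma w)\big)|Z|^2.
\end{equation}

\paragraph{Functional spaces}
Let $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. The norm of $H^\sigma$ is $\|f\|_\sigma=\|\Lambda^\sigma f\|_{L^2}$, and $C_TH^\sigma$ stands for $C([0,T],H^\sigma)$.

We use the following standard facts for $\sigma>d/2$ (see \cite[Chapter 2]{BCD}). The space $H^\sigma$ is an algebra and embeds in $L^\infty$. If $F$ is smooth, and $V,W$ stay in a bounded set of $H^\sigma$ with values in a fixed compact subset of the domain of $F$, then
\begin{equation}\label{compo}
\|F(V)-F(W)\|_\sigma\lesssim\|V-W\|_\sigma.
\end{equation}
By Taylor's formula, $V\mapsto F(V)-F(0)$ is moreover a smooth map near such a $V$, in $H^\sigma$ as well as in $C_THw^{\sigma}$ with $Hw^\sigma:=H^\sigma$.

The next lemma is an elementary case of the commutator estimates of Kato-Ponce type (compare \cite{KP} and the appendix of \cite{BDD}).

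\begin{lemma}\label{comm}
Let $\tau>d/2$ and $\phi\in H^{\tau+2}$. Then
\begin{align}
\big\|[\Lambda^\tau,f]\partial_j\phi\big\|_0&\lesssim\|f\|_{\tau+1}\|\phi\|_\tau,\label{comm1}\\
\big\|[\Lambda^\tau,f]\Delta\phi-\tau\n f\cdot\n\Lambda^\tau\phi\big\|_0&\lesssim\|f\|_{\tau+2}\|\phi\|_\tau.\label{comm2}
\end{align}
The left hand sides do not change if a constant is added to $f$.
\end{lemma}

\begin{proof}
Up to a constant factor, the two functions have Fourier transforms $\int p_k(\zeta,\eta)\widehat f(\zeta)\widehat\phi(\eta)\,d\eta$, $k=1,2$, where $\zeta=\xi-\eta$ and
$$
p_1=\eta_j\big(\la\eta+\zeta\ra^\tau-\la\eta\ra^\tau\big),\qquad
p_2=|\eta|^2\big(\la\eta+\zeta\ra^\tau-\la\eta\ra^\tau\big)-\tau\la\eta\ra^\tau\,\zeta\cdot\eta.
$$
We have $|p_k|\lesssim\la\zeta\ra^{\tau+k}+\la\zeta\ra^k\la\eta\ra^\tau$. This is clear if $|\eta|\leq2|\zeta|$. Otherwise it follows from $|\eta|^2=\la\eta\ra^2-1$ and the Taylor expansion
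$$
\la\eta+\zeta\ra^\tau-\la\eta\ra^\tau=\tau\la\eta\ra^{\tau-2}\,\zeta\cdot\eta+O\big(|\zeta|^2\la\eta\ra^{\tau-2}\big).
$$
We conclude with Young's inequality $L^1*L^2\subset L^2$ and the bound $\|\widehat\psi\|_{L^1}\lesssim\|\psi\|_\tau$.
\end{proof}

\section{Analysis of the limit}

\subsection{The difference estimate}\label{secdiff}
Let $(\rho,u)$ solve \eqref{EK} and let $(\rho_a,u_a)$ solve \eqref{approx} on an interval $[0,T']$, with the same initial data. We assume that, after subtracting $(\rho_\infty,0)$, both belong to
\begin{equation}\label{class}
C([0,T'],H^{s+3}\times H^{s+2})\cap C^1([0,T'],H^{s+1}\times H^s).
\end{equation}
Set
$$
r=\rho-\rho_a,\qquad v=u-u_a,\qquad \cN=\|r\|_s+\ve\|r\|_{s+1}+\|v\|_s.
$$

\begin{prop}\label{stab}
Let $s>d/2+1$, $0<\ve\leq1$, $T'\leq T$, and let $I\subset(0,\infty)$ be a compact interval on which $g'>0$. Assume that on $[0,T']$, $\rho$ and $\rho_a$ take values in $I$ and
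\begin{equation}\label{hypstab}
\|(\rho_a-\rho_\infty,u_a)\|_{s+3}\leq M,\qquad
\|e_1\|_{s+1}+\|e_2\|_s\leq\delta,\qquad
\|r\|_{s+1}+\|v\|_s\leq1,
\end{equation}
for some constants $M,\delta$. Then $\cN\leq C\delta$ on $[0,T']$, where $C$ depends only on $d,s,g,K,I,M,T$.
\end{prop}

\begin{proof}
Put $\tau=s-1>d/2$. By \eqref{hypstab} and \eqref{compo}, $u$ is bounded in $H^s\subset W^{1,\infty}$, and any smooth function of $\rho$ is, up to an additive constant, bounded in $H^{s+1}\subset W^{2,\infty}$. In particular $\partial_t\rho=-\dv(\rho u)$ is bounded in $L^\infty$.

We denote by $O_\sigma$ any function whose $H^\sigma$ norm is $\lesssim\cN+\delta$. For $\sigma>d/2$, this property is preserved under multiplication by a function bounded in $H^\sigma$ up to a constant. By \eqref{compo}, for smooth $F$,
\begin{equation}\label{rule}
\begin{aligned}
F(\rho,\n\rho)-F(\rho_a,\n\rho_a)&=O_\tau,\\
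\ve F(\rho,\n\rho,\n^2\rho)-\ve F(\rho_a,\n\rho_a,\n^2\rho_a)&=O_\tau.
\end{aligned}
\end{equation}
Our unknowns are $\n r$, $\ve\Delta r$ and
$$
q=\dv(\rho v),\qquad\omega=\curl v.
$$
All four are $O_\tau$.

\paragraph{Equations for the density and the vorticity}
Subtracting \eqref{approx} from \eqref{EK} gives
\begin{align}
\partial_tr+\dv(ru_a)+q&=-e_1,\label{eqr}\\
D_uv+\n\big(\mu[\rho]-\mu[\rho_a]\big)&=-v\cdot\n u_a-e_2=O_s.\label{eqv}
\end{align}
Since $\mu[\rho]-\mu[\rho_a]=O_\tau$ by \eqref{rule}, we have the crude bound
\begin{equation}\label{low}
\partial_t(r,v)=O_{s-2}.
\end{equation}
Now apply $\n$ and $\ve\Delta$ to \eqref{eqr}, and $\curl$ to \eqref{eqv}:
\begin{equation}\label{three}
D_{u_a}\n r+\n q=O_\tau,\qquad
D_{u_a}(\ve\Delta r)+\ve\Delta q=O_\tau,\qquad
D_u\omega=O_\tau.
\end{equation}
Indeed, each additional term from the Leibniz rule is the product of one of $r,\n r,\ve\n^2r,\n v$ with a coefficient bounded in $H^\tau$, coming from $\n u$ or from a derivative of $u_a$ of order at most three.

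\paragraph{Equation for $q$}
The mass equation in \eqref{EK} reads
$$
-D_u\rho=\rho\dv u=q+(\rho\dv u_a-v\cdot\n\rho).
$$
The bracket is bounded in $H^s$, so $vD_u\rho=-qv+O_s$. Also $r\n\mu[\rho_a]=O_s$, because $\n\mu[\rho_a]$ is bounded in $H^s$. Multiplying \eqref{eqv} by $\rho$, we thus find
$$
D_u(\rho v)+qv+\rho\n\mu[\rho]-\rho_a\n\mu[\rho_a]=O_s.
$$
Take the divergence. As $\sum_{i,j}\partial_iu_j\,\partial_j(\rho v_i)$ and $q\dv v$ are $O_\tau$, we get
\begin{equation}\label{eqq0}
D_{u+v}\,q+\dv(\rho\n\mu[\rho])-\dv(\rho_a\n\mu[\rho_a])=O_\tau.
\end{equation}
Introduce the following functions of $\rho$:
$$
c=\rho g',\qquad b=\rho K,\qquad h=K+3\rho K'.
$$
By the Leibniz rule, there are smooth functions $F_1,F_2$ such that
$$
\dv(\rho\n\mu[\rho])=c\Delta\rho-\ve^2\big(b\Delta^2\rho+h\n\rho\cdot\n\Delta\rho\big)+F_1(\rho,\n\rho)+\ve^2F_2(\rho,\n\rho,\n^2\rho).
$$
Subtract the same identity for $\rho_a$. The functions $\Delta\rho_a$, $\n\Delta\rho_a$, $\Delta^2\rho_a$ are bounded in $H^\tau$. Hence, by \eqref{rule}, the terms where the difference falls on $c$, $b$, $h\n\rho$, $F_1$ or $F_2$ are $O_\tau$. With all coefficients evaluated at $\rho$, \eqref{eqq0} becomes
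\begin{equation}\label{eqq}
D_{u+v}\,q+c\Delta r-\ve^2\big(b\Delta^2r+h\n\rho\cdot\n\Delta r\big)=O_\tau.
\end{equation}

\paragraph{The integrating factor}
Set $(X,Y,Q,\Omega)=\Lambda^\tau(\n r,\ve\Delta r,q,\omega)$. These functions are $O_0$. By \eqref{class} they belong to $C([0,T'],H^2)\cap C^1([0,T'],L^2)$, which justifies the computations below. Apply $\Lambda^\tau$ to \eqref{three} and \eqref{eqq}. Using \eqref{comm2} for the term $b\Delta(\ve\Delta r)$, and \eqref{comm1} for all other commutators, we obtain
\begin{gather}
D_{u_a}X+\n Q=O_0,\qquad D_{u_a}Y+\ve\Delta Q=O_0,\qquad D_u\Omega=O_0,\label{XY}\\
D_{u+v}Q+c\dv X-\ve\big(b\Delta Y+(h+\tau b')\n\rho\cdot\n Y\big)=O_0.\label{Q0}
\end{gather}
Let $m(\rho)$ be a positive solution of the linear differential equation
$$
2(mb)'=m(h+\tau b').
$$
Since $h=3b'-2K$, one may take $m=b^{s/2}/\rho$. Then
$$
\Delta(mbY)=m\big(b\Delta Y+(h+\tau b')\n\rho\cdot\n Y\big)+Y\Delta(mb).
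$$
As $\Delta(mb)$ and $\n(mc)$ are bounded in $L^\infty$, multiplying \eqref{Q0} by $m$ gives
\begin{equation}\label{Q}
mD_{u+v}Q+\dv(mcX)-\ve\Delta(mbY)=O_0.
\end{equation}

\paragraph{The energy}
Define
$$
E=\int\big(mc|X|^2+mbY^2+mQ^2+|\Omega|^2\big)\,dx+\|r\|_{s-2}^2+\|v\|_{s-2}^2.
$$
The weights $mc$, $mb$, $m$ are bounded above and below by positive constants, and their first derivatives in $(x,t)$ are bounded. So \eqref{transport}, \eqref{low}, \eqref{XY} and \eqref{Q} yield
\begin{align*}
\frac12\frac{dE}{dt}={}&-\int\big(mcX\cdot\n Q+Q\dv(mcX)\big)\,dx\\
&-\ve\int\big(mbY\Delta Q-Q\Delta(mbY)\big)\,dx+O\big((\cN+\delta)^2\big).
\end{align*}
Both integrals vanish by integration by parts. Therefore $dE/dt\lesssim\cN^2+\delta^2$.

\paragraph{Conclusion}
It remains to check that $\cN^2\lesssim E$. For the density,
$$
\|r\|_s^2+\ve^2\|r\|_{s+1}^2\lesssim\|r\|_{s-2}^2+\|\n r\|_\tau^2+\|\ve\Delta r\|_\tau^2\lesssim E.
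$$
For the velocity, we use Plancherel's formula, the identity $\dv v=(q-v\cdot\n\rho)/\rho$, and $\|v\|_\tau^2\leq\|v\|_{s-2}\|v\|_s$:
$$
\|v\|_s^2=\|v\|_\tau^2+\|\dv v\|_\tau^2+\|\omega\|_\tau^2\lesssim E+\|v\|_\tau^2\leq E+E^{1/2}\|v\|_s.
$$
Thus $\|v\|_s^2\lesssim E$ as well. We have shown that $dE/dt\lesssim E+\delta^2$, and $E(0)=0$. Gronwall's lemma gives $\cN^2\lesssim E\lesssim\delta^2$.
\end{proof}

\begin{rmq}
The idea of a weight depending on $\rho$ comes from \cite{BDD}, and $\rho^2m=\rho(\rho K)^{s/2}$ is the weight put on the potential part of $z$ in \cite{AV}. Here its value plays no role: an integrating factor exists whatever the function $h$.
\end{rmq}

\subsection{BKW expansion and convergence}\label{secBKW}
Where $\rho>0$ and $g'(\rho)>0$, system \eqref{Euler} is symmetrized by $\mathrm{diag}(g'(\rho)/\rho,1,\dots,1)$. The classical theory of such systems (\cite[Chapters 2 and 10]{BS}, \cite[Chapter 4]{BCD}) gives the following.

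\begin{theo}\label{hyp}
Let $n>d/2+1$ and $(r_0^0,u_0^0)\in H^n$, with $\rho_\infty+r_0^0$ and $g'(\rho_\infty+r_0^0)$ bounded below by positive constants. For some $T>0$, \eqref{Euler} has a unique solution $(\rho^0,u^0)\in(\rho_\infty,0)+C_TH^n\cap C^1_TH^{n-1}$ with these data, and $\rho^0$, $g'(\rho^0)$ are bounded below by positive constants.

For any such $T$, any $p$ with $d/2+1<p\leq n-1$, any $(f_1,f_2)\in C_TH^p$ and any initial data in $H^p$, the linearized system
\begin{equation}\label{lin}
\left\{
\begin{array}{l}
\partial_t\dot r+\dv(\dot ru^0+\rho^0\dot u)=f_1,\\
\partial_t\dot u+u^0\cdot\n\dot u+\dot u\cdot\n u^0+\n\big(g'(\rho^0)\dot r\big)=f_2
\end{array}
\right.
\end{equation}
has a unique solution $(\dot r,\dot u)\in C_TH^p\cap C^1_TH^{p-1}$.
\end{theo}

The construction of the profiles is the usual one \cite{Grenier,AV}.

\begin{proof}[Proof of Proposition \ref{propapp}]
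Insert $(\rho^\app,u^\app)$ in the left hand side of \eqref{approx} and expand in powers of $\ve$. The term of order zero vanishes by \eqref{Euler}. For $1\leq k\leq N$, the term of order $k$ vanishes if and only if $(r^k,u^k)$ solves \eqref{lin} with a source $f^k$ determined by the previous profiles. Each term of $f^k$ is a smooth function of $\rho^0$ times a nonempty product of factors of two kinds:
\begin{itemize}
\item derivatives of order at most one of $(r^j,u^j)$, with $j\leq k-1$;
\item derivatives of order at most three of $r^j$, with $j\leq k-2$, since the capillary term carries the factor $\ve^2$.
\end{itemize}
We have $n_{k-1}-1\geq n_k$ and $n_{k-2}-3=n_k$. By induction on $k$, it follows that $f^k\in C_TH^{n_k}$, and Theorem \ref{hyp} with $p=n_k$ provides $(r^k,u^k)$.

Now $(\rho^\app-\rho_\infty,u^\app)$ is a polynomial in $\ve$ with coefficients in $C_TH^{s+3}\cap C_T^1H^{s+2}$. Hence $\ve\mapsto(e_1,e_2)$ is smooth near $0$ with values in $C_T(H^{s+2}\times H^s)$. Its Taylor coefficients vanish up to order $N$, so it is $O(\ve^{N+1})$. If $N=0$, then $e_1=0$ and $e_2=\n(\mu[\rho^0]-g(\rho^0))=O(\ve^2)$.
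\end{proof}

We state the local theory for \eqref{EK} with a weakened form of the blow-up criterion, which is all we need.

\begin{theo}[Benzoni-Gavage, Danchin, Descombes \cite{BDD}]\label{lwp}
Fix $\ve>0$ and $\sigma>d/2+1$. For data $(\rho_0-\rho_\infty,u_0)\in H^{\sigma+1}\times H^\sigma$ with $\inf\rho_0>0$, system \eqref{EK} has a unique maximal solution with
$$
(\rho-\rho_\infty,u)\in C([0,T^*),H^{\sigma+1}\times H^\sigma)\cap C^1([0,T^*),H^{\sigma-1}\times H^{\sigma-2}).
$$
If $T^*<\infty$, then $\|1/\rho\|_{L^\infty}+\|\rho\|_{W^{2,\infty}}+\|u\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
The data \eqref{data} belong to $H^{s+3}$, and the initial density has a positive lower bound for small $\ve$. Theorem \ref{lwp} with $\sigma=s+2$ gives a maximal solution $(\rho,u)=(\rho_\ve,u_\ve)$, which has the regularity \eqref{class} for every $T'<T^*$. Take $(\rho_a,u_a)=(\rho^\app,u^\app)$. By Proposition \ref{propapp}, the first two bounds in \eqref{hypstab} hold on $[0,T]$, with $M$ independent of $\ve$ and $\delta=O(\ve^{\max(N+1,2)})$.

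The function $\theta=\|r\|_{s+1}+\|v\|_s$ is continuous on $J=[0,T]\cap[0,T^*)$, and $\theta(0)=0$. Choose a compact interval $I\subset(0,\infty)$ on which $g'>0$, and whose interior contains the closure of the range of $\rho^0$. By Sobolev embedding, there is $\theta_0\in(0,1]$ such that, for all small $\ve$, $\rho_a$ takes values in $I$, and so does $\rho(t)$ whenever $\theta(t)\leq\theta_0$.

Suppose that $\theta\leq\theta_0$ on some interval $[0,T']\subset J$. Proposition \ref{stab} gives $\cN\leq C\delta$ there, so
$$
\theta\leq\cN/\ve\leq C\delta/\ve\lesssim\ve\qquad\text{on }[0,T'].
$$
This is less than $\theta_0/2$ if $\ve<\ve_0$, with $\ve_0$ independent of $T'$. By continuity, $\theta\leq\theta_0$ and $\cN\leq C\delta$ on all of $J$.

In particular, on $J$ the density stays in $I$, and $(\rho,u)$ is bounded in $W^{2,\infty}\times W^{1,\infty}$. Theorem \ref{lwp} then rules out $T^*\leq T$. Hence $J=[0,T]$, and $\cN\leq C\delta\lesssim\ve^{N+1}$ on $[0,T]$.
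\end{proof}

\end{document}
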